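\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cc}{\mathscr{C}_c}
\newcommand{\oX}{\overline{X}}
\newcommand{\osupp}{\operatorname{supp}^{\circ}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On singular step functions for non-Hausdorff groupoids}
\author{Claude}
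\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brix, Gonzales, Hume and Li which
decides when the singular ideal of a Steinberg algebra over an arbitrary ring is
zero, and when the $C^*$-algebraic singular ideal of an \'etale groupoid $G$
meets $\Cc(G)$ trivially. The proof replaces a singular function by one with
constant coefficients and then minimises the number of terms. It needs neither
the Hausdorff cover nor a decomposition theorem. The same method proves their
vanishing criterion for the whole $C^*$-algebraic singular ideal when the closure
of the unit space has finite fibres.
\end{abstract}

\maketitle

\section{Introduction}

Groupoids of germs, of foliations and of self-similar groups are often not
Hausdorff. Their convolution algebras then contain discontinuous functions, and
a non-zero function may vanish on a dense set. Such functions form the singular
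ideal, which is the new obstruction to simplicity in the non-Hausdorff setting
\cite{CEPSS,KM,StSz}. Brix, Gonzales, Hume and Li \cite{BGHL} found a condition on
finitely many open bisections which detects this obstruction, both in Steinberg
algebras and in the dense subalgebra $\Cc(G)$ of the reduced $C^*$-algebra. Their
proof relies on Timmermann's Hausdorff cover \cite{Tim}.

The purpose of this paper is to derive their theorem directly from the
definitions. We begin with its statement. Let $G$ be an \'etale groupoid with
locally compact Hausdorff unit space $X$. Write $J$ for the singular ideal of
$C^*_r(G)$ and, if $G$ is ample and $R$ is a ring, $J_R$ for the singular ideal of
the Steinberg algebra $RG$ (see \S~\ref{s:Pre}). For an abelian group $A$, let
$\ord(A)$ be the set of orders of its non-zero elements, with infinite order
recorded as $0$. Put $R_0=\Qz$ and $R_t=\Zz/t\Zz$ for $t>1$. Given subsets
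$U_1,\dotsc,U_n$ of $G$ and a non-empty set $I\subseteq\{1,\dotsc,n\}$, put
\[
 U_I=\Big(\bigcap_{i\in I}U_i\Big)\setminus\Big(\bigcup_{j\notin I}U_j\Big),
\]
and let $b_I\in R_t^n$ be the indicator vector of $I$. Condition $(\cS_t)$ asks for
open bisections $U_1,\dotsc,U_n$, with $n\geq1$, such that
\begin{enumerate}[label=(S\arabic*)]
 \item\label{S1} the $U_i$ all have the same source;
 \item\label{S2} each $U_{\{i\}}$ is non-empty and has empty interior;
 \item\label{S3} the vectors $b_I$ with $\#I>1$ and $U_I\neq\emptyset$ do not span
 $R_t^n$ over $R_t$.
\end{enumerate}

The main theorem of \cite{BGHL}, Theorem~4.2 there, reads as follows.

\begin{introtheorem}[see Theorem~\ref{thm:Main}]\label{thm:A}
Let $G$ be an \'etale groupoid.
\begin{enumerate}[label=(\Roman*)]
 \item $J\cap\Cc(G)\neq\{0\}$ if and only if $(\cS_0)$ holds.
 \item If $G$ is ample and $R$ is any ring, then $J_R\neq\{0\}$ if and only if
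 $(\cS_t)$ holds for some $t\in\ord(R)$.
\end{enumerate}
\end{introtheorem}

We also reprove their second main result \cite[Theorem~4.7 and
Corollary~4.8]{BGHL}. Here $\oX$ is the closure of $X$ in $G$.

\begin{introtheorem}[see Theorem~\ref{thm:Finite}]\label{thm:B}
Let $G$ be an \'etale groupoid for which $s\colon\oX\to X$ is finite-to-one. Then
$J\neq\{0\}$ if and only if $J\cap\Cc(G)\neq\{0\}$, if and only if $(\cS_0)$ holds.
\end{introtheorem}

Neither theorem has a countability hypothesis, and rings need not be unital or
commutative. Our proofs use \emph{step functions}: sums $\sum_i a_i1_{U_i}$ with
constant coefficients, where the $U_i$ are open bisections with a common source.
There are two observations.
\begin{itemize}
 \item Freezing the coefficients of a function at one source fibre creates no
 new non-zero values near that fibre. Hence every non-zero singular function in
 $\Cc(G)$ or $RG$ yields a non-zero singular step function.
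 \item A shortest non-zero singular step function vanishes on every source fibre
 in which two of its bisections meet. Conditions \ref{S2} and \ref{S3} can be read
 off from this.
\end{itemize}

Let us compare this with earlier work. The proof of Theorem~\ref{thm:A} in
\cite{BGHL} minimises the number of terms among sums of continuous compactly
supported functions on bisections. To see that no term is redundant, it uses a
decomposition theorem \cite[Theorem~3.13 and Corollary~3.14]{BGHL}, proved with
the Hausdorff cover and Tietze's theorem. A further induction equalises the
sources, and \cite[Lemma~4.1]{BGHL} compares two notions of singularity. Several of
our ingredients come from that paper: merging two bisections to contradict
minimality, the fact that non-vanishing of partial sums is an open condition, the
construction of a singular function from $(\cS_t)$, and, for Theorem~\ref{thm:B},
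freezing along a finite subgroup of the isotropy. What is new is to freeze first,
with control of the support, and to minimise afterwards among step functions.
These can be restricted to arbitrary open sets of units, and this removes the need
for the cover, the decomposition theorem, the induction and the comparison
lemma. It also treats both parts of Theorem~\ref{thm:A} at once.

Hume \cite[Theorem~F]{Hum25} has since characterised $J\cap\Cc(G)=\{0\}$ by linear
equations over the isotropy groups, in a theory built on the Hausdorff cover and
compressible maps. His version for rings uses \cite[Theorem~4.2]{BGHL} as an
input. Density and spanning results for singular ideals are proved in
\cite{GH,Gon}, again using the cover. We know of no earlier proof of
Theorem~\ref{thm:A} which avoids it. Theorem~\ref{thm:B} was preceded by the case of
contracting self-similar groups \cite{GNSV}. Criteria for $J=\{0\}$ beyond its
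finiteness condition are given in \cite{Hum25,Hum26}, and we do not recover those.

Notation is fixed in \S~\ref{s:Pre}. Theorem~\ref{thm:A} is proved in
\S~\ref{s:Van} and Theorem~\ref{thm:B} in \S~\ref{s:Finite}. An example in
\S~\ref{s:Ex} shows a limit of the method.

\section{Preliminaries}\label{s:Pre}

Throughout, $G$ is a topological groupoid whose range and source maps $r,s$ are
local homeomorphisms and whose unit space $X$ is locally compact and Hausdorff. It
is \emph{ample} if $X$ has a basis of compact open sets. We write $G_x=s^{-1}(x)$
and $G_x^x=G_x\cap r^{-1}(x)$. An \emph{open bisection} is an open set $U\subseteq
G$ on which $r$ and $s$ are injective. For $y\in s(U)$, the unique point of $U\cap
G_y$ is denoted by $Uy$. It depends continuously on $y$. For open $W\subseteq X$ we
put $UW=U\cap s^{-1}(W)$.

Let $A$ be a Hausdorff topological abelian group. For an open bisection $U$, let
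$C_c(U,A)$ consist of the functions $G\to A$ which are continuous on $U$ and zero
outside a compact subset of $U$. Since compact subsets of $X$ are closed,
\begin{equation}\label{e:Away}
 \text{if $f\in C_c(U,A)$ and $x\notin s(U)$, then $f|_{G_y}=0$ for all $y$ near $x$.}
\end{equation}
Let $\Cc(G,A)$ be the group of finite sums of such functions, as $U$ varies. Then
$\Cc(G)=\Cc(G,\Cz)$. If $G$ is ample and $R$ is a ring with the discrete topology,
then $RG=\Cc(G,R)$. The convolution product will play no role.

The algebra $C^*_r(G)$ is the completion of $\Cc(G)$ in the reduced norm. As usual,
its elements are identified with functions on $G$, and the reduced norm dominates
the supremum norm (see \cite[Proposition~II.4.2]{Ren}, and \cite[\S~2]{GNSV} for
the non-Hausdorff setting). All we use is that every element of $C^*_r(G)$ is a
uniform limit of elements of $\Cc(G)$.

For a function $f$ on $G$, put $\osupp(f)=\{g\in G: f(g)\neq0\}$, and call $f$
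\emph{singular} if $\osupp(f)$ has empty interior. Following \cite{BGHL}, we set
\[
 J=\{f\in C^*_r(G): s(\osupp(f))\text{ has empty interior}\},\qquad
 J_R=\{f\in RG: f\text{ is singular}\}.
\]
Because $s$ is open, $f$ is singular whenever $s(\osupp(f))$ has empty interior. We
will not need the converse.

\section{Vanishing criteria via step functions}\label{s:Van}

\begin{definition}
An $A$-valued \emph{step function of length $n$} is a function
$h=\sum_{i=1}^n a_i1_{U_i}$, where $a_i\in A$ and $U_1,\dotsc,U_n$ are open
bisections with a common source.
\end{definition}

Note that $h$ takes the value $\sum_{i\in I}a_i$ on $U_I$. No compactness is
required, so $h$ need not lie in $\Cc(G,A)$.

\begin{lemma}\label{lem:Freeze}
For every non-zero $f\in\Cc(G,A)$ there is a non-zero step function $h$ with
$\osupp(h)\subseteq\osupp(f)$.
\end{lemma}

\begin{proof}
Write $f=\sum_{i=1}^m f_i$ with $f_i\in C_c(V_i,A)$, and fix $x\in X$ with
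$f|_{G_x}\neq0$. Number the terms so that $x\in s(V_i)$ exactly when $i\leq n$, and
put $a_i=f_i(V_ix)$ for $i\leq n$. By \eqref{e:Away} and continuity, $x$ has an open
neighbourhood $W\subseteq\bigcap_{i\leq n}s(V_i)$ such that, for all $y\in W$, the
$f_i$ with $i>n$ vanish on $G_y$ and
\[
 \sum_{i\in I}a_i\neq0\ \Longrightarrow\ \sum_{i\in I}f_i(V_iy)\neq0
 \qquad\text{for each of the finitely many }I\subseteq\{1,\dotsc,n\}.
\]
Put $h=\sum_{i=1}^n a_i1_{V_iW}$. If $y\in W$, $g\in G_y$ and
$I=\{i\leq n: g\in V_i\}$, then $h(g)$ and $f(g)$ are the left and the right sum
above. So $h(g)\neq0$ implies $f(g)\neq0$, and $h=f$ on $G_x$.
\end{proof}

The next lemma rewrites \ref{S3} as a system of equations.

\begin{lemma}\label{lem:Linear}
Let $\cI$ be a family of non-empty subsets of $\{1,\dotsc,n\}$. The system
$\sum_{i\in I}a_i=0$ $(I\in\cI)$ has a non-zero solution in $A^n$ if and only if, for
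some $t\in\ord(A)$, the vectors $b_I$ $(I\in\cI)$ do not span $R_t^n$.
\end{lemma}

\begin{proof}
The entries of a non-zero solution generate a non-zero finitely generated subgroup
of $A$. It projects onto a non-zero cyclic direct summand, isomorphic to
$\Zz/t\Zz\subseteq R_t$ for some $t\in\ord(A)$. The projected solution defines a
non-zero linear form on $R_t^n$ which kills $b_I$ for all $I\in\cI$.

Conversely, let $M\neq\{0\}$ be the quotient of $R_t^n$ by the span. If $t=0$, there
is a non-zero solution in $\Qz^n$, hence in $\Zz^n$, and $\Zz$ embeds in $A$. If
$t>1$, then $M$ maps onto $\Zz/p\Zz$ for some prime $p$ dividing $t$. The images of
the standard basis vectors form a non-zero solution, and $\Zz/p\Zz$ embeds in $A$.
\end{proof}

Part~(I) of Theorem~\ref{thm:A} is the equivalence of (i) and (iv) below for
$A=\Cz$, as $\ord(\Cz)=\{0\}$. Part~(II) is the equivalence of (ii) and (iv) for
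$A=R$.

\begin{theorem}\label{thm:Main}
Let $A=\Cz$, or let $G$ be ample and $A$ discrete. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
 \item There is a non-zero $f\in\Cc(G,A)$ such that $s(\osupp(f))$ has empty
 interior.
 \item There is a non-zero singular $f\in\Cc(G,A)$.
 \item There is a non-zero singular $A$-valued step function.
 \item Condition $(\cS_t)$ holds for some $t\in\ord(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) holds because $s$ is open, and (ii) $\Rightarrow$ (iii)
follows from Lemma~\ref{lem:Freeze}.

(iii) $\Rightarrow$ (iv). Let $h=\sum_{i=1}^n a_i1_{U_i}$ be a non-zero singular step
function with $n$ as small as possible. Then all $a_i$ are non-zero, and \ref{S1}
holds by definition. We claim that
\begin{equation}\label{e:Key}
 \text{if $U_ix=U_jx$ for some $i\neq j$, then $h|_{G_x}=0$.}
\end{equation}
Indeed, put $W'=s(U_i\cap U_j)$. The step function $h'=\sum_k a_k1_{U_kW'}$ equals $h$
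on $s^{-1}(W')$ and is zero elsewhere, so it is singular. Since $U_iW'=U_jW'$, two of
its terms combine into one. Thus $h'=0$ by minimality, and \eqref{e:Key} follows
because $x\in W'$.

Choose $x$ with $h|_{G_x}\neq0$. By \eqref{e:Key} the points $U_1x,\dotsc,U_nx$ are
distinct, so $U_ix\in U_{\{i\}}$ for each $i$. Moreover $U_{\{i\}}$ has empty
interior, because $h=a_i\neq0$ on it. This is \ref{S2}. If $\#I>1$ and $g\in U_I$,
then \eqref{e:Key}, applied at $s(g)$, gives $\sum_{i\in I}a_i=h(g)=0$. By
Lemma~\ref{lem:Linear}, \ref{S3} holds for some $t\in\ord(A)$.

(iv) $\Rightarrow$ (i). Let $U_1,\dotsc,U_n$ be as in $(\cS_t)$, with common source
$W$. Lemma~\ref{lem:Linear} provides $a_i\in A$, not all zero, such that
$h=\sum_i a_i1_{U_i}$ vanishes on $U_I$ whenever $\#I>1$. Thus
$\osupp(h)\subseteq\bigcup_iU_{\{i\}}$. Each $U_{\{i\}}$ is closed in $U_i$ and has
empty interior, and $s\colon U_i\to W$ is a homeomorphism. So $s(\osupp(h))$ lies in a
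finite union of nowhere dense subsets of $W$, and has empty interior. Pick $k$ with
$a_k\neq0$ and $g\in U_{\{k\}}$. Choose $\psi\in C_c(W)$ with $\psi(s(g))=1$; for
discrete $A$, take the indicator function of a compact open set. Then
$f=(\psi\circ s)\cdot h$ lies in $\Cc(G,A)$, with $f(g)=a_k\neq0$ and
$\osupp(f)\subseteq\osupp(h)$.
\end{proof}

\section{The $C^*$-algebraic singular ideal under a finiteness condition}
\label{s:Finite}

For Theorem~\ref{thm:B} it remains to extend Lemma~\ref{lem:Freeze} to $C^*_r(G)$.
We first find a finite set on which to freeze. The counting argument below is that
of Dietzmann's lemma \cite[14.5.7]{Rob}, and a version of it appears in the proof of
\cite[Theorem~4.7]{BGHL}.

\begin{lemma}\label{lem:F}
Suppose that $E=\oX\cap G_x$ is finite. Then every $g_0\in G_x$ lies in a finite set
$F\subseteq G_x$ such that any $g\in F$ and $g'\in G_x\setminus F$ have disjoint
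neighbourhoods.
\end{lemma}

\begin{proof}
Let $e\in E$ be a limit of a net of units $x_\lambda$. Then $x_\lambda$ converges to
both $s(e)=x$ and $r(e)$ in the Hausdorff space $X$, so $e\in G_x^x$. Also
$x_\lambda=x_\lambda^2\to e^2$, so $e^2\in E$. If $k\in G_x^x$ lies in the open
bisection $U$, then the units $(Ux_\lambda)x_\lambda(Ux_\lambda)^{-1}$ converge to
$kek^{-1}$, so $kek^{-1}\in E$. The identity
\[
 e\,e_1\dotsm e_l\,e=(ee_1e^{-1})\dotsm(ee_le^{-1})\,e^2
\]
therefore shortens every product of elements of $E$ which has a repeated factor.
Hence the set $N$ of all products of elements of $E$ is finite.

Put $F=g_0N$. It contains $g_0$ because $x\in E$. If $g\in F$ and $g'\in G_x$ have no
disjoint neighbourhoods, then some net $g_\lambda$ converges to both. So
$r(g)=r(g')$, and the units $g_\lambda^{-1}g_\lambda$ converge to $g^{-1}g'$. Thus
$g'\in gE\subseteq F$.
\end{proof}

\begin{lemma}\label{lem:FreezeC*}
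Let $f\in C^*_r(G)$, and suppose that $f|_{G_x}\neq0$ for some $x$ with $\oX\cap G_x$
finite. Then there is a non-zero step function $h$ with
$\osupp(h)\subseteq\osupp(f)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:F} to a point $g_0\in G_x$ with $f(g_0)\neq0$. List the elements
of $F$ as $g_1,\dotsc,g_n$ and choose open bisections $V_i\ni g_i$. For
$\varphi\in C^*_r(G)$ put $\varphi^F=\sum_j\varphi(g_j)1_{V_j}$. We claim that
\begin{equation}\label{e:Limit}
 (\varphi-\varphi^F)(V_iy)\to0\quad\text{as }y\to x,\qquad\text{for }i=1,\dotsc,n.
\end{equation}
The map $\varphi\mapsto\varphi-\varphi^F$ is linear and has norm at most $n+1$ for the
supremum norm. So we may assume that $\varphi\in C_c(V,\Cz)$ for an open bisection
$V$. There are three cases.
\begin{itemize}
 \item If $x\notin s(V)$, then $\varphi^F=0$ and \eqref{e:Away} applies.
 \item If $Vx\in G_x\setminus F$, then $\varphi^F=0$. As $g_i$ and $Vx$ have disjoint
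 neighbourhoods, $V_iy\neq Vy$ for $y$ near $x$, and so $\varphi(V_iy)=0$.
 \item If $Vx=g_k$, then $\varphi^F=\varphi(Vx)1_{V_k}$, and $Vy=V_ky$ for $y$ near
 $x$. On $G_y$ the function $\varphi-\varphi^F$ then vanishes except possibly at $Vy$,
 where its value $\varphi(Vy)-\varphi(Vx)$ tends to $0$.
\end{itemize}
This proves \eqref{e:Limit}.

The function $f^F$ takes finitely many values, among them $f^F(g_0)=f(g_0)\neq0$. Let
$\delta$ be the least modulus of a non-zero value. By \eqref{e:Limit}, $x$ has an open
neighbourhood $W\subseteq\bigcap_is(V_i)$ with $|f-f^F|<\delta$ on $\bigcup_iV_iW$. Put
$h=\sum_if(g_i)1_{V_iW}$. Then $h(g_0)\neq0$. If $h(g)\neq0$, then $g\in\bigcup_iV_iW$
and $|f^F(g)|=|h(g)|\geq\delta$, so $f(g)\neq0$.
\end{proof}

\begin{theorem}\label{thm:Finite}
If $\oX\cap G_x$ is finite for every $x\in X$, then $J\neq\{0\}$, $J\cap\Cc(G)\neq\{0\}$
and $(\cS_0)$ are equivalent.
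\end{theorem}

\begin{proof}
Elements of $J$ are singular. So if $J\neq\{0\}$, Lemma~\ref{lem:FreezeC*} gives a
non-zero singular step function. By Theorem~\ref{thm:Main}, this implies $(\cS_0)$,
and $(\cS_0)$ implies $J\cap\Cc(G)\neq\{0\}$. The remaining implication is trivial.
\end{proof}

\section{An example}\label{s:Ex}

\begin{example}
Let $\Gamma$ be a non-trivial group with identity $e$, and let $G=\Nz\cup\Gamma$ be the
group bundle of \cite[Example~7.1]{BGHL}. Its unit space is the one-point
compactification $\Nz\cup\{e\}$, the isotropy is $\Gamma$ at $e$ and trivial
elsewhere, and each $U_\gamma=\Nz\cup\{\gamma\}$ is an open bisection. For
$\gamma\neq e$, the function $1_{U_e}-1_{U_\gamma}=1_{\{e\}}-1_{\{\gamma\}}$ is a shortest
non-zero singular step function, and $U_e,U_\gamma$ satisfy $(\cS_t)$ for every $t$.

If $\Gamma$ is not amenable, then $1_{\{e\}}\in J$ by \cite[Example~7.1]{BGHL}. However, a
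step function $h$ with $h(e)\neq0$ satisfies $h(m)=\sum_{\gamma\in\Gamma}h(\gamma)$ for
all large $m\in\Nz$, so its strict support is not $\{e\}$. Thus the finiteness
hypothesis cannot simply be dropped from Lemma~\ref{lem:FreezeC*}.
\end{example}

\end{document}
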